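\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{problem}{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\let\leq\leqslant
\let\geq\geqslant
\setlist[enumerate]{label=\textup{(\roman*)},noitemsep}

\begin{document}

\title{Sharp asymptotics for the depth of Tsirelson's norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $j(n)$ be the number of iterations after which the norms defining Tsirelson's norm stabilize on $\mathbb{R}^n$. It is known that $\sqrt{2n}-3\leq j(n)\leq 2\sqrt n+4$, and Beanland and Hodor asked for the value of $j(n)$ up to an additive constant. We show that $j(n)\leq\sqrt{2n}+\frac32$ for every $n$, and that $j(n)=\lfloor\sqrt{2n}+\kappa\rfloor$ for almost every $n$, where $\kappa=1.0546\ldots$ is an explicit constant. We also replace the factor $\frac12$ in the definition of the norm by an arbitrary $\theta\in(0,1)$. The depth is then $\sqrt{2n}+O_\theta(1)$ for $\theta\leq\frac12$ and $2\sqrt n+O_\theta(1)$ for $\theta>\frac12$, and we find its order of magnitude uniformly in $n$ and $\theta$.
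\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tsirelson's space \cite{Ts} was the first infinite-dimensional Banach space shown to contain neither $c_0$ nor any $\ell_p$. In the form given by Figiel and Johnson \cite{FJ}, its norm is the limit of a recursion. Fix $\theta\in(0,1)$. For a finitely supported real sequence $x$, let $\|x\|_0$ be the supremum norm, and let
\[
\|x\|_{m+1}:=\max\Big\{\|x\|_m,\ \sup \theta\sum_{i=1}^p\|E_ix\|_m\Big\},\qquad \|x\|:=\sup_m\|x\|_m.
\]
The inner supremum runs over all finite sets $E_1<\dots<E_p$ of positive integers with $p\leq\min E_1$, and $Ex$ is the restriction of $x$ to $E$. Tsirelson's norm is the case $\theta=\frac12$. Let $j_\theta(x)$ be the least $m$ with $\|x\|_m=\|x\|$, and let $j_\theta(n)$ be the maximum of $j_\theta(x)$ over all $x$ supported in $\{1,\dots,n\}$. We write $j$ for $j_{1/2}$.

The question of how fast $j(n)$ grows goes back to Casazza and Shura \cite{CS}, who gave a linear upper bound. Beanland, Duncan, and Holt \cite{BDH} lowered the bound to $O(\sqrt n)$, and Beanland and Hodor \cite{BH} found a lower bound of the same order. To our knowledge, the best estimates so far are
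\[
\sqrt{2n}-3\leq j(n)\leq 2\sqrt n+4,
\]
see \cite[Theorem~1]{BH}. In \cite[Problem~1]{BH}, Beanland and Hodor ask for a constant $C$ such that $j(n)=C\sqrt n+O(1)$. We show that $C=\sqrt2$, and we identify the bounded term as well. Let
\[
\gamma:=\sum_{i=1}^\infty\Big(1-\sqrt{1-2^{-i}}\Big)=0.5546\ldots\qquad\text{and}\qquad\kappa:=\gamma+\tfrac12 .
\]

\begin{theorem}\label{th:main}
For every positive integer $n$ we have $j(n)\leq\sqrt{2n}+\frac32$. Moreover, as $n\to\infty$,
\[
j(n)=\Big\lfloor\sqrt{2n}+\kappa-\Theta\Big(\frac{\log n}{\sqrt n}\Big)\Big\rfloor .
\]
The number of $n\leq N$ with $j(n)\neq\lfloor\sqrt{2n}+\kappa\rfloor$ is $\Theta(\sqrt N\log N)$.
\end{theorem}

Here and below, $\Theta(\cdot)$ stands for a positive quantity, all implied constants are absolute, and logarithms are in base $2$. We deduce Theorem~\ref{th:main} from estimates on the inverse function. Let $n_d$ be the least $n$ with $j(n)\geq d$.

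\begin{theorem}\label{th:inverse}
For every integer $d\geq2$ we have $\binom{d-1}2+7\leq n_d\leq\binom d2+7$. Moreover, as $d\to\infty$,
\[
n_d=\binom d2-\gamma d+\Theta(\log d).
\]
\end{theorem}

The first part leaves only two consecutive candidates for $j(n)$, for every $n\geq7$.

We now turn to other values of $\theta$. Problems~2 and~3 of \cite{BH} ask for the order of magnitude of $j_\theta(n)$, first for a fixed $\theta$, and then as a function of two variables. The next theorem answers both. It also shows that the leading constant jumps from $\sqrt2$ to $2$ as soon as $\theta$ exceeds $\frac12$.

\begin{theorem}\label{th:theta}
Let $n$ be a positive integer.
\begin{enumerate}
\item If $0<\theta\leq\frac12$, then $\big|\,j_\theta(n)-\big(\sqrt{2n+\theta^{-2}}-\theta^{-1}\big)\big|\leq5$.
\item If $\frac12<\theta<1$, then $2\sqrt n-6\leq j_\theta(n)\leq2\sqrt n+O\big(\frac1{1-\theta}\big)$.
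\item If $\frac12<\theta<1$, $n\geq3$, and $\lambda:=\min\{n,\log\frac1{1-\theta}\}$, then
\[
j_\theta(n)=\Theta\big(\sqrt{n\Lambda}\big),\qquad\text{where }\Lambda:=1+\frac{\lambda}{\log(2n/\lambda)}.
\]
\end{enumerate}
\end{theorem}

The table shows where each bound on the depth is proved.
\begin{center}
\begin{tabular}{c|c|c}
 & Lower bounds (Section~\ref{sec:lower}) & Upper bounds (Section~\ref{sec:upper})\\ \hline
$\theta=\frac12$ & Corollary~\ref{cor:lower:half} & Theorem~\ref{th:upper:half}\\ \hline
$\theta\leq\frac12$ & Corollary~\ref{cor:lower:small} & Theorem~\ref{th:upper:small}\\ \hline
$\theta>\frac12$ & Corollary~\ref{cor:lower:large} & Theorem~\ref{th:upper:large}
\end{tabular}
\end{center}

Let us explain where the constants come from. The norm of a vector is attained by a tree of successive splittings. Along a longest branch, a splitting that starts at the coordinate $a$ uses up at least $a-1$ coordinates. The depth is therefore governed by how slowly $a$ can grow, and $a$ stays put exactly when the branch enters the leftmost piece. For $\theta>\frac12$ this can happen at every second step. For $\theta\leq\frac12$, between two such steps either $a$ jumps by at least $2$, or the remaining part of the tree loses half of its size. These halvings produce the series defining $\gamma$.

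We build on two earlier ideas. Forcing the shape of the tree by nested layers of large coordinates is the method of \cite[Section~4]{BH}. Passing to full splittings, and comparing a tree with one in which two levels are merged, comes from \cite{BDH} and \cite[Section~6]{BH}. What we add is a comparison across arbitrarily many levels (Lemma~\ref{lem:flatten}), and a notion of stability that allows the constructed branch to enter the leftmost piece. The proofs below do not use the results of these two papers.

Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:tools:lower} and~\ref{sec:lower} contain the constructions. Sections~\ref{sec:tools:upper} and~\ref{sec:upper} contain the upper bounds and the proof of Theorem~\ref{th:main}. Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $[a,b]$ for an interval of integers, and $[a]:=[1,a]$. Throughout, $\eps:=1-\theta$. The norms depend only on the absolute values of the coordinates, so we work in the set $c_{00}^+$ of nonzero finitely supported sequences with non-negative entries. The unit vectors are $e_i$, the coordinate functionals are $e_i^*$, and $\one_E:=\sum_{i\in E}e_i$. For $x\in c_{00}^+$ let
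\[
|x|:=\sum_i x_i\qquad\text{and}\qquad\Delta(x):=|x|-\|x\|\geq0.
\]
For a vector or a functional, $\spn$ denotes the smallest interval containing its support. We write $g<h$ if $\max\supp g<\min\supp h$. A sequence of functionals $g_1<\dots<g_p$ is \emph{admissible} if $p\leq\min\supp g_1$. Subsequences of admissible sequences are admissible.

Let $W_0:=\{e_i^*:i\in\N\}$. Let $W_{m+1}$ consist of $W_m$ and all functionals $\theta(g_1+\dots+g_p)$ such that $g_1<\dots<g_p$ is an admissible sequence in $W_m$. Let $W:=\bigcup_mW_m$. The standard induction on $m$ shows that a nonzero restriction of a member of $W_m$ to a set of coordinates lies in $W_m$, and that $\|x\|_m=\max\{f(x):f\in W_m\}$ for $x\in c_{00}^+$.

The construction of $f\in W$ is recorded by a tree. The root is $f$, the \emph{children} of a node $\theta(g_1+\dots+g_p)$ are $g_1,\dots,g_p$, and the leaves are coordinate functionals. A leaf $e_i^*$ at distance $k$ from the root gives $f(e_i)=\theta^k$. Hence all trees of $f$ have the same height, called the \emph{depth} of $f$, and it is the least $m$ with $f\in W_m$. Whenever we speak of the nodes of $f$, one such tree is fixed. Replacing a node $g$ by any $h\in W$ with $\supp h\subseteq\spn g$ gives again a member of $W$, since the minimum of the support of an ancestor can only increase.

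In particular, a node with a single child can be replaced by that child, which decreases no coefficient. Only finitely many trees without such nodes are supported in $[n]$, and their heights are less than $n$. Thus $j_\theta(n)<n$, and every $x\in c_{00}^+$ has a \emph{norming} functional, that is, some $f\in W$ with $f(x)=\|x\|$. It can be chosen with $\supp f\subseteq\supp x$. The number $j_\theta(x)$ is the least depth of a norming functional.

Finally, when $d$ is given, we put $\zeta_i:=d\big(1-\sqrt{1-2^{-i}}\big)$ for $i\in\N$. Then
\begin{equation}\label{eq:zeta}
\sum_{i\geq1}\zeta_i=\gamma d,\qquad \zeta_i(2d-\zeta_i)=2^{-i}d^2,\qquad 2^{-i-1}d\leq\zeta_i\leq2^{-i-1}d+4^{-i}d\leq2^{-i}d.
\end{equation}

\section{Tools for lower bounds}\label{sec:tools:lower}

We raise the depth of a vector by adding a layer of large coordinates. If the whole layer lies to the right of the vector, then a functional may profit from skipping the first coordinates and using more pieces. The following property rules this out.

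Let $s\in\N$. We call $x\in c_{00}^+$ \emph{$s$-stable} if $g_1(x)+\dots+g_p(x)<\|x\|$ for all $g_1<\dots<g_p$ in $W$ such that
\[
\min\supp g_1>\min\supp x\qquad\text{and}\qquad\min\supp g_1\geq p+s .
\]
An $s$-stable vector is also $(s+1)$-stable.

\begin{obs}\label{obs:stable}
Let $x\in c_{00}^+$ and $\spn x=[a,b]$.
\begin{enumerate}
\item If $s\geq b$, or if $\Delta(x)<x_a$, then $x$ is $s$-stable.
\item There is $\delta\in(0,\|x\|)$ such that whenever $x$ is $s$-stable, all the sums in the definition of $s$-stability are less than $\|x\|-\delta$.
\end{enumerate}
\end{obs}
\begin{proof}
In the first case of (i) the sums are zero, and in the second they are at most $|x|-x_a$. For (ii), discard every $g_i$ with $g_i(x)=0$. Replace each remaining $g_i$ by a norming functional of $(\spn g_i)x$ supported in $\spn g_i$. This keeps the constraints and does not decrease the sum. The new sum lies in a finite set that depends only on $x$.
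\end{proof}

\begin{lemma}\label{lem:extend}
Let $a\geq3$, let $x,u\in c_{00}^+$, and let $H:=\supp u$. Suppose that one of the following holds:
\begin{enumerate}[label=\textup{(e\arabic*)}]
\item $\spn x=[a+1,b]$ and $H=\{a\}\cup[b+1,b+a-2]$;\label{e1}
\item $\spn x=[a,b]$, $H=[b+1,b+a-1]$, and $x$ is $(a-1)$-stable.\label{e2}
\end{enumerate}
Suppose also that for every $i\in H$,
\begin{equation}\label{eq:large}
\eps u_i>\Delta(x)\qquad\text{and}\qquad\|x\|_0\leq u_i<\theta(|u|+\|x\|).
\end{equation}
Then $\|x+u\|=\theta(|u|+\|x\|)$ and $j_\theta(x+u)\geq j_\theta(x)+1$.
\end{lemma}
\begin{proof}
In both cases $|H|=a-1$. A norming functional of $x$ supported in $\spn x$ and the functionals $e_i^*$, $i\in H$, form an admissible sequence. Thus $\|x+u\|\geq\theta(|u|+\|x\|)$.

Let $f$ be any norming functional of $x+u$. By \eqref{eq:large}, $f$ is not a leaf, so all its coefficients are at most $\theta$. If for some $i\in H$ the functional $e_i^*$ were not a child of $f$, then we would have $f(e_i)\leq\theta^2$, and
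\[
f(x+u)\leq\theta(|u|+|x|)-\theta\eps u_i<\theta(|u|+\|x\|).
\]
Hence all these $a-1$ functionals are children of $f$. Let $g_1<\dots<g_p$ be the children whose supports meet $\supp x$. We have $f(x+u)=\theta(|u|+\sum_i g_i(x))$, so $\sum_ig_i(x)\geq\|x\|$. Admissibility gives
\[
p+a-1\leq\min\supp f\leq\min\supp g_1 .
\]
In case \ref{e1} we have $\min\supp f\leq a$. In case \ref{e2} stability forces $\min\supp g_1\leq a$. Either way $p=1$. Therefore $g_1$ is norming for $x$, and both assertions follow.
\end{proof}

If $\theta(a-1)\geq1$, then \eqref{eq:large} holds for $u=y\one_H$ and all large $y$. Case \ref{e1} with this choice is essentially the construction of \cite{BH}. For $\theta=\frac12$, a more careful choice of $u_a$ preserves stability.

\begin{lemma}\label{lem:transfer}
Let $\theta=\frac12$, $a\geq3$, and let $x\in c_{00}^+$ have span $[a+1,b]$. There is $x'\in c_{00}^+$ with span $[a,b+a-2]$ and $j(x')\geq j(x)+1$ such that for every $s\geq3$, if $x$ is $(s+a-2)$-stable, then $x'$ is $s$-stable.
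\end{lemma}
\begin{proof}
Take $\delta$ from Observation~\ref{obs:stable} and $y>2|x|$. Let $R:=[b+1,b+a-2]$, $r:=(a-2)y$, and
\[
u:=(r+\|x\|-\delta)e_a+y\one_R,\qquad x':=x+u.
\]
We have $\frac12(|u|+\|x\|)=r+\|x\|-\frac\delta2$, so \eqref{eq:large} holds. By Lemma~\ref{lem:extend}, this number is $\|x'\|$, and $j(x')\geq j(x)+1$.

Suppose that $x$ is $(s+a-2)$-stable, and consider $g_1<\dots<g_p$ in $W$ with $\min\supp g_1>a$ and $\min\supp g_1\geq p+s$. If some $e_i^*$ with $i\in R$ is not among them, then their sum has coefficient at most $\frac12$ at $i$. Its value on $x'$ is then at most $|x|+r-\frac y2<\|x'\|$.

Otherwise, let $p'\leq p-(a-2)$ be the number of the $g_i$ whose supports meet $\supp x$. If $p'\geq1$, then the first of them starts at or after $p'+s+a-2$, which exceeds $a+1$ because $s\geq3$. By the stability of $x$, they contribute less than $\|x\|-\delta$, and this is also true if $p'=0$. The total is less than $r+\|x\|-\delta<\|x'\|$.
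\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Lower bound for $\theta=\frac12$}
Fix $d\in\N$ and a set $Z\subseteq[2,d-1]$, which lists the steps where we use \ref{e2}. For $k\in[0,d-1]$ let
\[
a_k:=k+3-|Z\cap[k]|\qquad\text{and}\qquad b_k:=a_k+2+\sum_{i=k}^{d-2}(a_i-1).
\]
Thus $b_{k-1}-b_k$ equals $a_{k-1}-1$ for $k\in Z$, and $a_{k-1}-2$ for $k\notin Z$. Moreover,
\begin{equation}\label{eq:b0}
b_0=\binom{d+1}2+4-\sum_{m\in Z}(d-1-m).
\end{equation}

\begin{lemma}\label{lem:Z}
Suppose that $b_{k-1}\geq2b_{m-1}$ whenever $k<m$ are consecutive elements of $Z$. If $Z\neq\emptyset$, suppose also that $b_{k-1}-b_{d-1}\geq a_{d-1}$ for $k=\max Z$. Then $n_d\leq b_0$.
\end{lemma}
\begin{proof}
We construct vectors $x^{d-1},\dots,x^0$ with $\spn x^k=[a_k,b_k]$ and $j(x^k)\geq d-k$. Let $x^{d-1}:=\one_{[a_{d-1},a_{d-1}+2]}$. Its norm is $\frac32$, so $j(x^{d-1})=1$. It is $a_{d-1}$-stable: for $p=1$ the sum in the definition is at most the norm of the last two coordinates, which is $1$, and for $p\geq2$ only the last coordinate can contribute.

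If $k\notin Z$, then we obtain $x^{k-1}$ from $x^k$ by Lemma~\ref{lem:transfer}. If $k\in Z$, then we use case \ref{e2} of Lemma~\ref{lem:extend} with $u=y\one_H$ and $y$ large. For this we must check that $x^k$ is $(a_k-1)$-stable.

Let $m$ be the least element of $Z\cup\{d\}$ greater than $k$, and put $s_i:=b_{k-1}-b_i$ for $i\in[k,m-1]$. We have $s_k=a_k-1\geq3$, since $1\notin Z$, and $s_i=s_{i-1}+a_{i-1}-2$ for $i>k$. The vector $x^{m-1}$ is $s_{m-1}$-stable, because $s_{m-1}\geq b_{m-1}$ if $m\in Z$, and $s_{m-1}\geq a_{d-1}$ if $m=d$. By Lemma~\ref{lem:transfer} and downward induction, $x^i$ is $s_i$-stable for all $i\in[k,m-1]$. The case $i=k$ is what we need.
\end{proof}

\begin{corollary}\label{cor:lower:half}
For every $d\in\N$ we have $n_d\leq\binom d2+7$. As $d\to\infty$, we have $n_d\leq\binom d2-\gamma d+O(\log d)$.
\end{corollary}
\begin{proof}
For $d\leq3$ take $Z=\emptyset$. For $d\geq4$ take $Z=\{2\}$, and note that
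\[
b_1-b_{d-1}\geq(a_1-1)+(a_{d-2}-2)=d+1=a_{d-1}.
\]
In both cases, Lemma~\ref{lem:Z} and \eqref{eq:b0} give the first bound.

Now let $d\geq60$ and $\mu:=\lfloor\log(d/30)\rfloor$. Put $m_0:=2$ and
\[
m_i:=\Big\lceil\sqrt{(1-2^{-i})d^2+14d}\,\Big\rceil\qquad\text{for }i\in[\mu].
\]
Since $2^{-i}d^2\geq30d$, we have $m_i\leq d-1$. The numbers $U_i:=d^2-m_i^2$ satisfy
\[
2^{-i}d^2-16d\leq U_i\leq2^{-i}d^2-14d\qquad\text{for }i\in[\mu],
\]
and the left inequality holds for $i=0$ too. Hence $U_{i-1}\geq2U_i+12d$ and $U_\mu\geq14d$. In particular, the $m_i$ increase. Let $Z:=\{m_0,\dots,m_\mu\}$. For $i\in[\mu]$ we have $d-\zeta_i\leq m_i\leq d-\zeta_i+11$, so $\sum_{m\in Z}(d-1-m)\leq2d$. For $k\in[d]$,
\[
b_{k-1}=\frac{d^2-k^2}2+\Big(\frac{d-k}2+a_{k-1}+2\Big)-\sum_{i=k-1}^{d-2}|Z\cap[i]|,
\]
and both the bracket and the last sum lie between $0$ and $2d$. Therefore
\[
b_{m_{i-1}-1}\geq\tfrac12U_{i-1}-2d\geq U_i+4d\geq2b_{m_i-1}\qquad\text{and}\qquad b_{m_\mu-1}\geq5d\geq a_{d-1}+b_{d-1}.
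\]
By Lemma~\ref{lem:Z}, \eqref{eq:b0}, and \eqref{eq:zeta},
\[
n_d\leq\binom d2+7-\sum_{i=1}^\mu(\zeta_i-12)\leq\binom d2-\gamma d+2^{-\mu}d+12\mu+7 .
\]
As $2^{-\mu}d<60$, this is the second bound.
\end{proof}

\subsection{Lower bound for $\theta\leq\frac12$}
For $s\geq0$ let $F(s):=s/\theta+s^2/2$. Then $F^{-1}(n)=\sqrt{2n+\theta^{-2}}-\theta^{-1}$.

\begin{corollary}\label{cor:lower:small}
If $\theta\leq\frac12$, then $j_\theta(n)\geq F^{-1}(n)-3$ for every $n\in\N$.
\end{corollary}
\begin{proof}
Let $t:=\lceil1/\theta\rceil+1$ and $d\in\N$. The vector $\one_{[t+d-1,2t+d-2]}$ has norm $\theta t>1$, so its depth is $1$. Apply case \ref{e1} of Lemma~\ref{lem:extend} for $a=t+d-2,\dots,t$, each time with $u=y\one_H$ and $y$ large. The result has depth at least $d$, and its support ends at
\[
(d+1)t-d+\binom{d-1}2\leq\frac{d+1}\theta+\frac{d^2-d+6}2\leq F(d+2).
\]
Take $d=\lfloor F^{-1}(n)\rfloor-2$. If this number is not positive, there is nothing to prove.
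\end{proof}

\subsection{Lower bound for $\theta>\frac12$}
In this range one heavy coordinate on the left is enough for stability, so \ref{e2} is available for every $a$.

\begin{lemma}\label{lem:block}
Let $\theta>\frac12$, $a\geq3$, and $K\in\N$. Suppose that $K=1$ or $(3a)^K\leq1/\eps$. For every $x\in c_{00}^+$ with span $[a+1,b]$, there is $x'\in c_{00}^+$ with span $[a,b-1+(K+1)(a-1)]$ and $j_\theta(x')\geq j_\theta(x)+K+1$.
\end{lemma}
\begin{proof}
The formula for the norm in Lemma~\ref{lem:extend} can be written as
\begin{equation}\label{eq:Delta}
\Delta(x+u)=\eps|x+u|+\theta\Delta(x).
\end{equation}
Let $r:=(a-2)y$ and $x^0:=x+re_a+y\one_{[b+1,b+a-2]}$. Since $2\theta>1$, case \ref{e1} applies for large $y$, and $j_\theta(x^0)\geq j_\theta(x)+1$. We have $|x^0|=2r+|x|$ and $2\eps<1$. By \eqref{eq:Delta}, we can take $y$ so large that
\[
|x^0|\leq3r,\qquad\Delta(x^0)<r,\qquad\Delta(x^0)\leq2\eps|x^0|.
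\]
For $i\in[0,K-1]$, obtain $x^{i+1}$ from $x^i$ by appending $a-1$ coordinates equal to $3|x^i|$. Thus $|x^{i+1}|=(3a-2)|x^i|$.

Suppose that $i<K$ and $\Delta(x^i)\leq2\eps|x^i|$. Then $\Delta(x^i)<r$. We know this for $i=0$, and for $i\geq1$ we have $2\eps|x^i|\leq6\eps(3a)^{K-1}r<r$. By Observation~\ref{obs:stable}, $x^i$ is $(a-1)$-stable. Condition \eqref{eq:large} holds too, so case \ref{e2} gives $j_\theta(x^{i+1})\geq j_\theta(x^i)+1$. By \eqref{eq:Delta}, $\Delta(x^{i+1})\leq\eps|x^{i+1}|+2\eps|x^i|\leq2\eps|x^{i+1}|$. By induction, $x':=x^K$ is as required.
\end{proof}

\begin{corollary}\label{cor:lower:large}
If $\theta>\frac12$, then $j_\theta(n)\geq2\sqrt n-6$ for every $n\in\N$, and $j_\theta(n)=\Omega(\sqrt{n\Lambda})$ for $n\geq3$.
\end{corollary}
\begin{proof}
Let $A\geq3$, and let $K=1$ or $(3A)^K\leq1/\eps$. Start with $e_{A+1}$ and apply Lemma~\ref{lem:block} for $a=A,\dots,3$. We obtain
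\begin{equation}\label{eq:KA}
j_\theta\Big(3+(K+1)\big(\tbinom A2-1\big)\Big)\geq(K+1)(A-2).
\end{equation}
For $K=1$ the argument of $j_\theta$ is at most $A^2$. Taking $A=\lfloor\sqrt n\rfloor$ gives the first bound, which is trivial for $n<9$.

For the second bound, put $\nu:=n/\lambda\geq1$ and $K:=\lfloor\lambda/(25\log2\nu)\rfloor$, so that $\Lambda\leq26(K+1)$. If $K=0$, then the first bound suffices, together with $j_\theta(3)\geq j_\theta(e_2+e_3)=1$. If $K\geq1$, then $K+1\leq n/9$, so $A:=\lfloor\sqrt{n/(K+1)}\rfloor\geq3$. We have $A^2\leq25\nu\log2\nu\leq25(2\nu)^2$. Hence $\log3A\leq5\log2\nu$, and $K\log3A\leq\lambda\leq\log(1/\eps)$. The argument of $j_\theta$ in \eqref{eq:KA} is at most $(K+1)A^2\leq n$, and so
\[
j_\theta(n)\geq(K+1)(A-2)\geq\tfrac14\sqrt{n(K+1)}.\qedhere
\]
\end{proof}

\section{Tools for upper bounds}\label{sec:tools:upper}

\subsection{Strictly optimal functionals}
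A small perturbation of the vector removes all ties.

\begin{lemma}\label{lem:generic}
Let $1\leq d\leq j_\theta(n)$. There are $x\in c_{00}^+$ with $\supp x=[n]$ and $f\in W$ of depth $d$ with $\supp f\subseteq[n]$, such that for every node $g$ of $f$,
\begin{equation}\label{eq:opt}
h(x)<g(x)\qquad\text{for all }h\in W\setminus\{g\}\text{ with }\supp h\subseteq\spn g.
\end{equation}
\end{lemma}
\begin{proof}
The set of $x\in[0,\infty)^n$ with $\|x\|_{d-1}<\|x\|$ is nonempty and relatively open. As $W$ is countable, this set contains a vector $x$ with positive coordinates on which distinct members of $W$ supported in $[n]$ take distinct values. Let $f'$ be a norming functional of $x$ supported in $[n]$. Its depth is at least $d$. If \eqref{eq:opt} failed for a node $g$ of $f'$, then $h(x)>g(x)$, and replacing $g$ by $h$ would increase $f'(x)$. Let $f$ be a node of $f'$ of depth $d$.
\end{proof}

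Fix such $n$, $d$, $x$, and $f$. The \emph{value} of a functional $g$ is $g(x)$.

\begin{obs}\label{obs:full}
Let $g$ be a node of $f$ that is not a leaf.
\begin{enumerate}
\item Each child of $g$ has smaller value than $g$, and $g$ has more than $1/\theta$ children.
\item If some child of $g$ is not a leaf, then $g$ has exactly $\min\supp g$ children.
\end{enumerate}
\end{obs}
\begin{proof}
The first part of (i) is a case of \eqref{eq:opt}, and it implies the second. For (ii), suppose that there are fewer children, and let $\theta(h_1+\dots+h_p)$ be one that is not a leaf. By (i), $p\geq2$. Replacing it with the two children $h_1$ and $\theta(h_2+\dots+h_p)$ increases the value of $g$, contrary to \eqref{eq:opt}.
\end{proof}

\subsection{A longest branch}
Fix a branch $f=f_0,f_1,\dots,f_d$, where $f_k$ is a child of $f_{k-1}$. From now on, $[a_k,b_k]:=\spn f_k$ and $v_k:=f_k(x)$. For $k\in[d]$, let $p_k$ and $q_k$ be the numbers of siblings of $f_k$ to its left and to its right. Let $\ell_k$ and $r_k$ be the total values of these two groups. Then
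\[
v_{k-1}=\theta(\ell_k+v_k+r_k),\qquad v_k<v_{k-1},\qquad a_k\geq a_{k-1}+p_k\geq2,
\]
and $a_k=a_{k-1}$ if and only if $p_k=0$. For $k\in[0,d-1]$, we measure the size of $f_k$ by
\[
w_k:=1+\sum_{i=k+1}^d(p_i+q_i)\leq|\supp f_k|.
\]
By Observation~\ref{obs:full}, for every such $k$,
\begin{equation}\label{eq:w}
w_k=w_{d-1}+\sum_{i=k}^{d-2}(a_i-1),\qquad w_{d-1}>\frac1\theta,\qquad a_k-1+w_k\leq b_k\leq n .
\end{equation}

The next lemma is the main tool. It compares a node with the functional that collects the right siblings from many levels into a single level.

\begin{lemma}\label{lem:flatten}
Let $1\leq k<m\leq d-1$ and $p_k=0$. If $2m-k<d$ or $w_k\leq2w_m$, then
\[
r_{k+1}+\dots+r_m<v_k.
\]
\end{lemma}
\begin{proof}
The right siblings of $f_m,f_{m-1},\dots,f_k$ form an increasing sequence of $q:=q_k+\dots+q_m\geq1$ functionals supported in $[b_m+1,b_{k-1}]$. We check that $q\leq b_m$. For $i\leq m$ we have $q_i\leq a_{i-1}-1\leq a_m-1$. If $2m-k<d$, then by \eqref{eq:w},
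\[
q\leq(m-k+1)(a_m-1)\leq(d-m)(a_m-1)\leq a_m-1+w_m\leq b_m.
\]
If $w_k\leq2w_m$, then $q\leq q_k+(w_k-w_m)\leq a_m-1+w_m\leq b_m$.

The sequence is therefore admissible, and $\theta$ times its sum is a member of $W$ different from $f_{k-1}$. By \eqref{eq:opt}, $\theta(r_k+\dots+r_m)<v_{k-1}=\theta(v_k+r_k)$.
\end{proof}

For $\theta>\frac12$ we also need to know that the right siblings are heavy.

\begin{lemma}\label{lem:heavy}
Let $k\in[d-1]$ and $p_k=0$. The first child of $f_k$ has value at most $r_k$. Every child $h$ of $f_k$ satisfies $\lfloor(a_k-1)/3\rfloor\,h(x)\leq r_k$.
\end{lemma}
\begin{proof}
Put $a:=a_k=a_{k-1}$. Write $f_{k-1}=\theta(f_k+g_1+\dots+g_{a-1})$ and $f_k=\theta(h_1+\dots+h_p)$, where $2\leq p\leq a$. Replace the children $f_k,g_1$ of $f_{k-1}$ by $h_1$ and $\theta(h_2+\dots+h_p+g_1)$. The result is in $W$, and the value changes by $\theta\eps(h_1(x)-g_1(x))$. By \eqref{eq:opt}, $h_1(x)\leq g_1(x)\leq r_k$.

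Next, fix $s\in[p]$ and $i\in[a-3]$. Replace $g_i,g_{i+1},g_{i+2}$ by the single child $\theta(g_i+g_{i+1}+g_{i+2})$. Replace $f_k$ by the children $\theta(h_1+\dots+h_{s-1})$, $h_s$, and $\theta(h_{s+1}+\dots+h_p)$, omitting empty sums. There are still at most $a$ children, so the result is in $W$. The value changes by $\theta\eps(h_s-g_i-g_{i+1}-g_{i+2})(x)$. Hence $h_s(x)\leq(g_i+g_{i+1}+g_{i+2})(x)$. Sum this over $\lfloor(a-1)/3\rfloor$ disjoint triples.
\end{proof}

\section{Upper bounds}\label{sec:upper}

We keep the notation of Section~\ref{sec:tools:upper}, and we assume that $d\geq2$.

\subsection{Upper bound for $\theta\leq\frac12$}
Call $m\in[d-2]$ \emph{exceptional} if $p_m=0$ and there is $k\in[m-1]$ such that $p_k=0$ and $p_i=1$ for all $k<i<m$. Let $m_1<\dots<m_\mu$ be the exceptional indices, and put $m_0:=1$. Define
\[
z_i:=d-1-m_i,\qquad c_k:=|\{i\in[\mu]:m_i\leq k\}|,\qquad S:=\sum_{i=1}^\mu z_i=\sum_{k=0}^{d-2}c_k.
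\]
If $k<m\leq d-2$ are consecutive zeros of the sequence $(p_i)$ and $m$ is not exceptional, then $p_i\geq2$ for some $i$ between them. Thus $p_1+\dots+p_k\geq k-1-c_k$, and
\begin{equation}\label{eq:ak}
a_k\geq a_0+k-1-c_k\qquad\text{for }k\in[0,d-2].
\end{equation}

\begin{lemma}\label{lem:halving}
Let $\theta\leq\frac12$. For every $i\in[\mu]$ we have $z_{i-1}\geq2z_i+1$ and $w_{m_i}\leq2^{-i}n$. In particular, $z_i\leq2^{-i}d$ and $S\leq d-2$.
\end{lemma}
\begin{proof}
Let $m:=m_i$, and let $k$ be as in the definition of an exceptional index. Note that $k\geq m_{i-1}$. For $k<s<m$, the node $f_s$ has a single left sibling, so $\ell_s<v_{s-1}$ by Observation~\ref{obs:full}. Since $\theta\leq\frac12$,
\[
2v_{s-1}\leq\ell_s+v_s+r_s<v_{s-1}+v_s+r_s,
\]
that is, $v_{s-1}<v_s+r_s$. Similarly, $2v_{m-1}\leq v_m+r_m<v_{m-1}+r_m$, so $v_{m-1}<r_m$. Adding these inequalities gives $v_k<r_{k+1}+\dots+r_m$. By Lemma~\ref{lem:flatten}, we must have both $2m-k\geq d$ and $w_k>2w_m$. Hence
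\[
z_{i-1}\geq d-1-k\geq2z_i+1\qquad\text{and}\qquad w_{m_{i-1}}\geq w_k>2w_{m_i}.
\]
The assertions follow, as $z_0=d-2$ and $w_{m_0}\leq n$.
\end{proof}

Let $t:=\lfloor1/\theta\rfloor+1$. By Observation~\ref{obs:full}, $a_0\geq t$ and $w_{d-1}\geq t$. We insert \eqref{eq:ak} into \eqref{eq:w}, and note that for $k=0$ the estimate \eqref{eq:ak} has $1$ to spare. This gives
\begin{equation}\label{eq:n}
n\geq a_0-1+w_0\geq2t+(d-1)(t-2)+\binom{d-1}2-S.
\end{equation}

\begin{theorem}\label{th:upper:small}
If $\theta\leq\frac12$, then $j_\theta(n)\leq F^{-1}(n)+5$ for every $n\in\N$.
\end{theorem}
\begin{proof}
We may assume that $d:=j_\theta(n)\geq5$. By \eqref{eq:n} and $S\leq d-2$,
\[
n\geq(d+1)t+\frac{d^2-9d+10}2\geq F(d-5)+\frac6\theta+\frac{d-15}2\geq F(d-5).\qedhere
\]
\end{proof}

Together with Corollary~\ref{cor:lower:small}, this proves Theorem~\ref{th:theta}(i).

\subsection{Upper bound for $\theta=\frac12$}

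\begin{theorem}\label{th:upper:half}
For every $d\geq2$ we have
\[
n_d\geq\binom{d-1}2+7\qquad\text{and}\qquad n_d\geq\binom d2-\gamma d+\frac12\log d-O(1).
\]
\end{theorem}
\begin{proof}
Let $n:=n_d$. Now $t=3$, so \eqref{eq:n} reads $n\geq\binom d2+6-S$. The first bound follows from $S\leq d-2$. For the second, we show that $S\leq\gamma d-\frac12\log d+O(1)$.

Let $i\in[\mu]$. By Lemma~\ref{lem:halving},
\[
\sum_{k=m_i}^{d-2}c_k=iz_i+\sum_{s>i}z_s\leq(i+1)z_i .
\]
By \eqref{eq:w} and \eqref{eq:ak}, it follows that
\[
2^{-i}n\geq w_{m_i}\geq\sum_{k=m_i}^{d-2}(k+1-c_k)\geq\tfrac12z_i(2d-z_i)-(i+2)z_i .
\]
We have $n\leq\frac12d^2+7$ by Corollary~\ref{cor:lower:half}, and $z_i\leq2^{-i}d$. Hence $z_i(2d-z_i)\leq2^{-i}d^2+O(i2^{-i}d)$. Subtracting the second identity in \eqref{eq:zeta}, we get
\[
(z_i-\zeta_i)(2d-z_i-\zeta_i)\leq O(i2^{-i}d).
\]
The second factor is at least $d$, so
\begin{equation}\label{eq:zi}
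z_i\leq\zeta_i+O(i2^{-i}).
\end{equation}
Put $z_i:=0$ for $i>\mu$. Then \eqref{eq:zi} holds for all $i\in\N$.

Let $I:=\lceil\frac12\log d\rceil$. We improve \eqref{eq:zi} in the range $I\leq i\leq\log d-1$. If $i>\mu$, then $z_i+1=1\leq\zeta_i$ by \eqref{eq:zeta}. If $i\leq\mu$, then $z_I\leq2^{-I-1}d+O(1)$ by \eqref{eq:zi} and \eqref{eq:zeta}, and Lemma~\ref{lem:halving} gives
\[
z_i+1\leq2^{I-i}(z_I+1)\leq2^{-i-1}d+O(2^{I-i})\leq\zeta_i+O(2^{I-i}).
\]
So each of the $\frac12\log d-O(1)$ indices in this range satisfies $z_i\leq\zeta_i-1+O(2^{I-i})$. We use \eqref{eq:zi} for the other indices and sum over all $i$. The error terms add up to $O(1)$, which gives the required bound on $S$.
\end{proof}

Theorem~\ref{th:inverse} follows from Corollary~\ref{cor:lower:half} and Theorem~\ref{th:upper:half}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $d:=j(n)\geq2$, then $2n\geq(d-1)(d-2)+14>(d-\frac32)^2$. This gives the first assertion.

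By Theorem~\ref{th:inverse}, $2n_d=(d-\kappa)^2+\Theta(\log d)$ as $d\to\infty$. Therefore
\[
\xi_d:=\sqrt{2n_d}+\kappa-d=\Theta\Big(\frac{\log d}d\Big).
\]
By definition, $j(n)\geq d$ if and only if $\sqrt{2n}+\kappa\geq d+\xi_d$. Let $n$ be large and $d:=\lfloor\sqrt{2n}+\kappa\rfloor$. Since $\xi_{d-1},\xi_d,\xi_{d+1}\in(0,1)$, we get $j(n)=\lfloor\sqrt{2n}+\kappa-\xi_d\rfloor$. This differs from $d$ exactly when $\frac12(d-\kappa)^2\leq n<n_d$. There are $\Theta(\log d)$ such integers for every large $d$, and summing over $d$ gives the last assertion.
\end{proof}

\subsection{Upper bound for $\theta>\frac12$}
Let $L:=\log(1/\eps)>1$. We first bound the time for which the sequence $(a_k)$ can stay constant.

\begin{lemma}\label{lem:run}
For every integer $a\geq2$, at most $7+18L/\log a$ indices $k\in[0,d-1]$ satisfy $a_k=a$. Consequently, for every integer $A\geq2$, the number of $k\in[0,d-1]$ with $a_k\leq A$ is $O(A(1+L/\log A))$.
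\end{lemma}
\begin{proof}
Let these indices be $k-1,k,\dots,k+\rho-2$, so that $p_k=\dots=p_{k+\rho-2}=0$. We may assume that $s:=\lfloor(\rho-2)/6\rfloor\geq1$. Put $m:=k+3s$, and note that $2m-k\leq k+\rho-2<d$. Let $\beta:=\max\{1,\lfloor(a-1)/3\rfloor\}$. Considering $a\leq8$ and $a\geq9$ separately, we see that $2\beta\geq a^{1/3}$.

For $i\in[k,m-3]$, Lemma~\ref{lem:flatten} applied to the pair $i<i+2$ and Lemma~\ref{lem:heavy} give
\[
v_i>r_{i+1}+r_{i+2}\geq\beta(v_{i+2}+v_{i+3})\geq a^{1/3}v_{i+3}.
\]
Thus $v_k\geq a^{s/3}v_m$. On the other hand, $r_i=v_{i-1}/\theta-v_i$ for $i\in[k+1,m]$. By Lemma~\ref{lem:flatten},
\[
v_k>r_{k+1}+\dots+r_m\geq v_k/\theta-v_m,
\]
and so $v_m>\eps v_k$. It follows that $s<3L/\log a$, and $\rho\leq6s+7$ gives the first assertion. The second follows from $\sum_{a=2}^A1/\log a=O(A/\log A)$.
\end{proof}

Once $a_k$ is large, two steps without progress are followed by a jump.

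\begin{lemma}\label{lem:jump}
Let $m\in[2,d-4]$. If $p_{m-1}=p_m=0$ and $a_m\geq3+6/\eps$, then $p_{m+1}\geq2$.
\end{lemma}
\begin{proof}
We have $\lfloor(a_m-1)/3\rfloor\geq2/\eps$. By Lemma~\ref{lem:heavy}, each child of $f_m$ has value at most $\eps r_m/2$. If $p_{m+1}\leq1$, then $v_m\leq\ell_{m+1}+v_{m+1}+r_{m+1}\leq\eps r_m+r_{m+1}$. Hence $v_{m-1}\leq v_m+\theta r_m\leq r_m+r_{m+1}$. This contradicts Lemma~\ref{lem:flatten} for the pair $m-1<m+1$.
\end{proof}

\begin{theorem}\label{th:upper:large}
If $\theta>\frac12$, then for every $n\in\N$ we have $j_\theta(n)\leq2\sqrt n+O(1/\eps)$ and $j_\theta(n)=O(\sqrt{n\Lambda})$.
\end{theorem}
\begin{proof}
We may assume that $d:=j_\theta(n)\geq2$. Let $k_0$ be the number of $k\in[0,d-1]$ with $a_k<3+6/\eps$. Lemma~\ref{lem:run} with $A=\lceil3+6/\eps\rceil$ gives $k_0=O(1/\eps)$, because $\log A\geq L$. For the first bound, we may therefore assume that $d>k_0+3$.

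Let $k\in[k_0,d-3]$, and cut the sequence $p_{k_0+1},\dots,p_k$ after each nonzero term. By Lemma~\ref{lem:jump}, at most two zeros are left at the end. Every other piece has the form $(p)$ or $(0,p)$ with $p\geq1$, or $(0,0,p)$ with $p\geq2$, and so it has mean at least $\frac12$. Since $a_{k_0}\geq2$, we get $a_k-1\geq\frac12(k-k_0)$. By \eqref{eq:w},
\[
n\geq\sum_{k=k_0}^{d-3}\frac{k-k_0}2\geq\frac{(d-3-k_0)^2}4,
\]
that is, $d\leq2\sqrt n+k_0+3$.

We turn to the second bound. If $L\geq n$, then $\Lambda=n+1$, and the bound follows from $d<n$. Let $L<n$, so that $\lambda=L$ and $\Lambda\leq2L$. Put $A:=\lceil2\sqrt{n/\Lambda}\rceil$. Then $A\geq\sqrt{2n/L}>1$, and so $1+L/\log A\leq2\Lambda$. Also $A=O(\sqrt{n/\Lambda})$, since $n/\Lambda\geq\frac12$. By \eqref{eq:w}, at most $n/A$ indices $k\in[0,d-2]$ have $a_k>A$. Counting the other indices by Lemma~\ref{lem:run}, we obtain
\[
d\leq1+\frac nA+O(A\Lambda)=O(\sqrt{n\Lambda}).\qedhere
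\]
\end{proof}

Together with Corollary~\ref{cor:lower:large}, this proves parts (ii) and (iii) of Theorem~\ref{th:theta}.

\section{Open problems}\label{sec:open}

Our results do not give the exact value of $j(n)$ for every $n$. When $n$ is large, the value is undecided only in a window of length $O(\log d)$ around each $n_d$. There are about $\log d$ halvings, and we locate each of them only up to a bounded number of steps.

\begin{problem}
Determine $n_d$ exactly. In particular, does $\big(n_d-\binom d2+\gamma d\big)/\log d$ converge?
\end{problem}

For $\theta\neq\frac12$, we know the depth up to a bounded term, but we have no counterpart of $\kappa$.

\begin{problem}
Let $C_\theta:=\sqrt2$ for $\theta<\frac12$ and $C_\theta:=2$ for $\theta>\frac12$. Is there a constant $\kappa_\theta$ such that $j_\theta(n)=\lfloor C_\theta\sqrt n+\kappa_\theta+o(1)\rfloor$? If so, how does it depend on $\theta$?
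\end{problem}

\end{document}
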